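\documentclass{amsart}
\usepackage{amssymb, mathrsfs, enumerate, hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\cB}{\mathscr{B}}
\newcommand{\cE}{\mathscr{E}}
\newcommand{\cG}{\mathscr{G}}
\newcommand{\cH}{\mathscr{H}}
\newcommand{\cO}{\mathscr{O}}
\newcommand{\cV}{\mathscr{V}}
\newcommand{\UU}{\mathbb{U}}
\newcommand{\gm}{\mathbb{G}_{\mathrm m}}
\newcommand{\frp}{\mathfrak{p}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PGL}{\mathrm{PGL}}
\DeclareMathOperator{\ed}{ed}
\DeclareMathOperator{\ged}{ged}
\DeclareMathOperator{\trdeg}{trdeg}
\DeclareMathOperator{\spec}{Spec}
\DeclareMathOperator{\aut}{\underline{Aut}}

\title[Genericity beyond tame stacks]{The genericity theorem for essential dimension at wild and reductive points}
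\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a regular integral stack, locally of finite type over a field of characteristic $p$, and let $\xi$ be an object with automorphism group scheme $G$. Bresciani and Vistoli showed that the essential dimension of $\xi$ is at most the generic essential dimension of $X$ when $G$ is finite and linearly reductive. We prove this inequality when $\pi_0(G)$ has no nontrivial normal $p$-subgroup and $G^\circ$ is of multiplicative type. If the generic stabilizer of $X$ is finite, $G^\circ$ may also be any reductive group for which $p$ is not a torsion prime. This carries the genericity theorem of Reichstein and Vistoli over to positive characteristic, where we show that it is false for unrestricted reductive groups. The results also hold for families over a discrete valuation ring.
\end{abstract}

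\maketitle

\section{Introduction, and the statement of the main results}

Fix a field $k$ of characteristic $p\ge0$ and an algebraic stack $X$, locally of finite type over $k$. For an object $\xi$ of $X$ over an extension $\ell$ of $k$, the \emph{essential dimension} $\ed_k\xi$ is the least transcendence degree over $k$ of a subfield of $\ell$ to which $\xi$ descends. The supremum over all $\xi$ is denoted by $\ed_kX$. When $X$ is integral, the supremum over the dominant $\xi$ is the \emph{generic essential dimension} $\ged_kX$. A genericity theorem is an inequality $\ed_k\xi\le\ged_kX$, valid under some hypothesis on the group scheme $G=\aut_\ell\xi$. The following results of this kind are known.

\begin{enumerate}[\upshape(1)]
\item The inequality holds if $X$ is regular and $G$ is finite and linearly reductive. This is due to Bresciani and Vistoli \cite[Theorems 1.1 and 2.1]{BV}, and extends the result of Brosnan, Reichstein and Vistoli for smooth tame Deligne--Mumford stacks \cite[Theorem 6.1]{BRV11}.
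\item It holds if $p=0$, $G$ is reductive, and $X$ is smooth with quasi-affine diagonal and finite generic stabilizer. This is due to Reichstein and Vistoli \cite[Theorem 1.2]{RV}.
\item If $X$ is a finite \'etale gerbe over a DVR with residue field $k$ and fraction field $K$, and its stabilizers have no nontrivial normal $p$-subgroups, then $\ed_kX_k\le\ed_KX_K$ \cite[Theorem 1.2]{BRV18}. Reichstein and Scavia \cite{RS} have related results for torsors under smooth groups.
\end{enumerate}

We prove a common generalization. Write $G^\circ$ for the identity component of $G$, and $\pi_0(G)$ for the finite group of its geometric components. From now on reductive groups are smooth and connected. Consider the following conditions on $\xi$.

\begin{enumerate}[\upshape(a)]
\item $G^\circ$ is of multiplicative type.
\item $G^\circ$ is reductive, and $p$ is not a torsion prime of $G^\circ$. The stack $X$ has finite generic stabilizer, or is a gerbe banded by a torus over a stack with finite generic stabilizer.
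\item $G^\circ$ is reductive, and $p$ is not a torsion prime of $G^\circ$. For some object $\xi'$ over a field, defining the same point of $X$ as $\xi$, the group $(\aut\xi')^\circ$ has no proper parabolic subgroup.
\end{enumerate}

We call $\xi$ \emph{admissible} if one of these conditions holds and $\pi_0(G)$ has no nontrivial normal $p$-subgroup. The requirements involving $p$ are empty when $p=0$.

\begin{theorem}\label{thm:main}
Let $X$ be a regular integral algebraic stack, locally of finite type over a field $k$. Every admissible object $\xi$ of $X$ satisfies
\[
\ed_k\xi\le\ged_kX\,.
\]
In particular, $\ed_kX=\ged_kX$ if all objects of $X$ over fields are admissible.
\end{theorem}

\begin{theorem}\label{thm:family}
Let $A$ be a DVR with residue field $k$ and fraction field $K$. Let $X$ be an integral algebraic stack, flat and locally of finite type over $A$, such that $X_k$ is regular and integral. Every admissible object $\xi$ of $X_k$ satisfies
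\[
\ed_k\xi\le\ged_KX_K\,.
\]
\end{theorem}

Case (a) contains (1) and (3). When $p>0$ it covers all linearly reductive stabilizers, of any dimension. It also covers wild stabilizers, such as nonabelian finite simple groups of order divisible by $p$. Case (b) contains (2) and extends it to positive characteristic. Case (c), which places no condition on the generic stabilizer, applies for instance when $G^\circ$ is a form of $\mathrm{SO}_n$ with $p\ne2$, or of $\PGL_n$ with $p\nmid n$.

In Section~\ref{sec:admissible} we bound the failure of the inequality for more general stabilizers (Theorem~\ref{thm:strong}). We also show that neither the condition on normal $p$-subgroups nor the condition on torsion primes can be deleted; in particular, (2) is false in characteristic $2$. Two questions are left open. We do not know whether the condition on the generic stabilizer in (b) is needed, and we have no counterexample at an odd torsion prime.

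The proof of (1) rests on a valuative criterion involving root stacks, which has been extended to good moduli spaces in \cite{BIS} but fails for wild stacks. The proof of (2) rests on a slice argument, which needs linear reductivity. We replace the first tool with Theorem~\ref{thm:descent}, which holds for every algebraic stack and locates the whole obstruction in a unipotent subgroup scheme of $G$. We replace the second with Proposition~\ref{prop:normal}, on the generic stabilizer of a normal bundle. The use of the deformation to the normal bundle goes back to \cite{BRV11}. The idea of making wild inertia normal by passing to a versal object is taken from \cite{BRV18}.

\section{Admissible objects and wild stabilizers}\label{sec:admissible}

We follow the conventions of \cite{LMB}, so the diagonal of an algebraic stack is separated and of finite type. A group scheme of finite type over a field is \emph{unipotent} if it embeds in the group $\UU_r$ of upper unitriangular matrices for some $r$. It need not be smooth or connected.

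Let $G$ be a reductive group, and $B$ a Borel subgroup over an algebraic closure. The \emph{torsion index} of $G$ is the greatest common divisor of the intersection numbers $L_1\cdots L_d$, where $d=\dim G/B$ and the $L_i$ are $G$-linearized line bundles on $G/B$. Its prime divisors are the \emph{torsion primes} of $G$; they are determined in \cite{De}. The groups $\GL_n$, $\mathrm{SL}_n$ and $\mathrm{Sp}_{2n}$ have none. A torsion prime larger than $5$ divides the order of the fundamental group of the derived group of $G$.

For an object $\xi$ with automorphism group scheme $G$, let $w(\xi)$ be the maximum of the numbers $\ed_F\Pi$. Here $F$ runs over the extensions of $k$, and $\Pi$ over the finite \'etale group schemes over $F$ that are forms of a normal $p$-subgroup of $\pi_0(G)$. We set $w(\xi)=0$ if $p=0$. A unipotent group scheme of order $p^n$ has essential dimension at most $n$ \cite[Theorem 1.4]{TV}. Hence $w(\xi)\le n$ if the largest normal $p$-subgroup of $\pi_0(G)$ has order $p^n$.

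Here is a quantitative form of the main theorems.

\begin{theorem}\label{thm:strong}
Let $X$ be as in Theorem~\ref{thm:family}, and set $e=\ged_KX_K$. Let $\xi\in X_k(\ell)$ and $G=\aut_\ell\xi$.
\begin{enumerate}[\upshape(i)]
\item If $\xi$ satisfies \textup{(a)}, \textup{(b)} or \textup{(c)} as an object of $X_k$, then $\ed_k\xi\le e+w(\xi)$.
\item If $p>0$ and $G$ is finite of order $p^nm$ with $p\nmid m$, then $\ed_k\xi\le e+n$.
\item Let $p>0$. Suppose that for every object $\xi'$ defining the same point as $\xi$, the group $(\aut\xi')^\circ$ has a split unipotent normal subgroup with reductive quotient. Suppose that $p$ is not a torsion prime of this quotient, and that $G^\circ_{\bar\ell}$ has a Levi subgroup. If the generic stabilizer of $X_k$ has dimension $g$, then
\[
\ed_k\xi\le e+w(\xi)+\dim R_u(G^\circ_{\bar\ell})+g\,.
\]
\end{enumerate}
The same bounds hold for a stack $X$ as in Theorem~\ref{thm:main}, with $e=\ged_kX$.
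\end{theorem}

For $g=0$, part (iii) is a positive characteristic analogue of an inequality conjectured in \cite{RV}. It is an equality for $\GL_n$ acting on $n\times n$ matrices by left multiplication, at a generic matrix of rank $r$: both sides equal $r(n-r)$ (compare \cite[Example 6.5]{BRV11}).

The application to singular curves in \cite[Section 2]{BV} can now be strengthened.

\begin{proposition}
Let $C$ be a proper, geometrically reduced and geometrically connected local complete intersection curve of arithmetic genus $g\ge3$ over an extension of $k$. Set $G=\aut C$. Suppose that $\pi_0(G)$ has no nontrivial normal $p$-subgroup, and that $G^\circ$ is of multiplicative type, or reductive with $p$ not a torsion prime. Then $\ed_kC\le3g-3$.
\end{proposition}

\begin{proof}
The stack of all such curves, with no condition on automorphisms, is smooth and integral \cite[Section 2]{BV}. It has dimension $3g-3$ and trivial generic stabilizer, so Theorem~\ref{thm:main} applies.
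\end{proof}

The following examples explain the hypotheses.

\begin{example}[Normal $p$-subgroups]
Let $k$ be algebraically closed with $p>0$, and let $m>1$ be prime to $p$. Let $G=\mathbb Z/p\times\mu_m$ act on $\mathbb A^2$ by $(c,\zeta)(x,y)=(x+cy^m,\zeta y)$, and set $X=[\mathbb A^2/G]$. The action is faithful, so $\ged_kX=2$. The line $y=0$ is fixed pointwise, so $\ed_kX\ge1+\ed_{k(x)}G$. A finite group of essential dimension $1$ embeds in $\PGL_2$, which has no element of order $pm$. Thus $\ed_kX\ge3$, and the bound in Theorem~\ref{thm:strong}(i) is attained with $w(\xi)=1$.
\end{example}

\begin{example}[Unipotent groups in families]\label{ex:unipotent}
Let $U\subseteq\UU_r$ be any unipotent group scheme over $k$, and let $A=k[t]_{(t)}$. Multiplying the $(i,j)$ entry by $t^{j-i}$ defines a homomorphism $U_A\to\UU_{r,A}$ that is injective over $K$ and trivial over $k$. Let $U_A$ act on $\UU_{r,A}$ by translation through this homomorphism, and let $X$ be the quotient stack, which is smooth over $A$. Then $X_K\simeq(\UU_r/U)_K$ and $X_k=\UU_r\times\cB_kU$. With $F=k(\UU_r)$ we get
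\[
\ed_kX_k=\ged_KX_K+\dim U+\ed_FU\,.
\]
If $k$ is infinite and $U$ is \'etale, then $\ed_FU=\ed_kU$ by \cite[Theorem 8.4]{BF}. So a correction term of the shape of $w(\xi)$ is unavoidable.
\end{example}

\begin{example}[A torsion prime]
Let $p=2$, and let $X=[(\mathfrak{sl}_2\oplus\mathfrak{sl}_2)/\PGL_2]$, where $\PGL_2$ acts by conjugation on pairs of matrices of trace zero. The action is free on the nonempty open set of pairs that generate the matrix algebra, so $\ged_kX=3$. Scalar matrices have trace zero, so $X$ has a closed substack $\mathbb A^2\times\cB_k\PGL_2$. Let $\xi$ be the object given by the generic point $(u,v)$ of $\mathbb A^2$ and a quaternion division algebra over an extension of $\overline{k(u,v)}$. By Tsen's theorem, $\ed_k\xi\ge4$. So genericity fails at a point with stabilizer $\PGL_2$, on a smooth stack with affine diagonal and trivial generic stabilizer.
\end{example}

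\section{Proofs of the theorems}

We first collect the tools.

\subsection*{Two facts about valuations}
The first one is \cite[Lemma 2.1]{BRV18}.

\begin{lemma}\label{lem:trdeg}
Let $R_1\subseteq R_2$ be DVRs with a common uniformizer, with fraction fields $K_1\subseteq K_2$ and residue fields $k_1\subseteq k_2$. Then $\trdeg_{k_1}k_2\le\trdeg_{K_1}K_2$.
\end{lemma}

\begin{lemma}\label{lem:dvr}
Let $P$ be a regular, integral, separated noetherian algebraic space. Let $\pi\ne0$ be a function on $P$ whose zero locus $P_0$ is reduced and nonempty. Let $C\subseteq\cO(P)$ be a subring containing $\pi$, such that $C\cap\pi\cO(P)=\pi C$. Then some generic point $d$ of $P_0$ maps to a prime $\frp\subseteq C$ for which $C_\frp$ is a DVR with uniformizer $\pi$.
\end{lemma}

\begin{proof}
Let $\frp_1,\dots,\frp_r$ be the images of the generic points of $P_0$. The hypotheses give $\pi C=\bigcap\frp_i$. Choose $\frp$ minimal among the $\frp_i$, and a generic point $d$ over it. Then $\frp C_\frp=\pi C_\frp$. Since $P$ is separated it is a scheme near $d$, and $C_\frp$ is dominated by the DVR $\cO_{P,d}$. Hence $\bigcap_n\pi^nC_\frp=0$, and $C_\frp$ is a DVR.
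\end{proof}

\subsection*{Unipotent group schemes}

\begin{lemma}\label{lem:gerbe}
A gerbe $\cH$ of finite type over a field $F$, with affine stabilizers, has a vector bundle on which the stabilizers act faithfully. If the stabilizers are unipotent, then $\cH\simeq\cB_FU$ for a unipotent group scheme $U$ over $F$.
\end{lemma}

\begin{proof}
Choose a finite extension $F'/F$ with $\cH_{F'}\simeq\cB_{F'}H$. The pushforward $\cV$ of a faithful representation of $H$ is a faithful vector bundle on $\cH$.

If $H$ is unipotent, every nonzero vector bundle on $\cH$ has a nonzero section, as can be checked over $F'$. So $\cV$ has a complete flag with trivial quotients, which gives a representable morphism $\cH\to\cB_F\UU_r$. The total space of the corresponding $\UU_r$-torsor becomes $\UU_r/H$ over $F'$. It is therefore a homogeneous variety under the split solvable group $\UU_r$, and it has an $F$-point by Rosenlicht's theorem \cite[Theorem 15.11]{Bo}. So $\cH(F)\ne\emptyset$.
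\end{proof}

The next lemma is a version for subgroup schemes of theorems of Borel and Tits \cite{BT,Ti}. We include a proof for lack of a reference. Its first half is a fixed point argument of the kind found in \cite{Ha}.

\begin{lemma}\label{lem:parabolic}
Let $G$ be a reductive group over a field $F$ whose characteristic $p$ is not a torsion prime of $G$. Every unipotent subgroup scheme $U\subseteq G$ lies in the unipotent radical of a parabolic subgroup defined over $F$.
\end{lemma}

\begin{proof}
Suppose first that $F$ is separably closed. We claim that $U$ fixes a rational point of $G/B$, and therefore lies in the unipotent radical of a Borel subgroup. For $p=0$ this is Borel's fixed point theorem. Let $p>0$, and suppose that no rational point is fixed.

Let $D\subseteq G/B$ be a $U$-stable closed subscheme of pure dimension $j$, and let $L_1,\dots,L_j$ be globally generated $G$-linearized line bundles. We show by induction on $j$ that $p$ divides $L_1\cdots L_j\cdot[D]$. Filter the structure sheaf of $[D/U]$ by the powers of its nilradical. This shows that $[D]$ is an integral combination of the cycles of the preimages of the reduced irreducible components of $[D/U]$. So we may assume that $[D/U]$ is integral.

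If $j>0$, the nonzero representation $H^0(D,L_j)$ of $U$ has a nonzero invariant vector. This is a nonzero section on an integral stack. It thus cuts out a $U$-stable effective Cartier divisor on $D$, possibly empty, and induction applies. If $j=0$, then $[D/U]$ is a gerbe over a finite extension $F'$ of $F$, which is purely inseparable. The scheme $D\otimes_{F'}\bar F$ is a finite homogeneous space under $U_{\bar F}$, so its length is a power of $p$. Hence the degree of $D$ over $F$ is a power of $p$, and it is not $1$ because no rational point is fixed.

The globally generated $G$-linearized line bundles generate the group of all $G$-linearized line bundles. So $p$ divides the torsion index. This contradiction proves the claim.

Now let $F$ be arbitrary. Embed $G$ in $\GL_n$, and let $x_1,\dots,x_r$ be a basis of the smallest linear space $\mathfrak n$ of matrices such that $U\subseteq1+\mathfrak n$ as schemes. Let $\lambda$ be a cocharacter of $G$, with associated parabolic subgroup $P_\lambda$. Then $U\subseteq R_u(P_\lambda)$ if and only if $\lambda(t)(x_1,\dots,x_r)\lambda(t)^{-1}$ tends to $0$ as $t\to0$. We have shown that such a $\lambda$ exists over $F^{\mathrm{sep}}$. By a theorem of Hesselink (\cite[\S5]{He}, see also \cite[\S4]{BMRT}), a rational vector in a representation that is contracted to $0$ by a cocharacter defined over $F^{\mathrm{sep}}$ is also contracted to $0$ by one defined over $F$.
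\end{proof}

\subsection*{A substitute for the valuative criterion}

\begin{theorem}\label{thm:descent}
Let $R_1\subseteq R_2$ be as in Lemma~\ref{lem:trdeg}, with $R_2$ essentially of finite type over $R_1$. Let $X$ be an algebraic stack locally of finite type over $R_1$, and let $\xi\in X(R_2)$ be such that $\xi_{K_2}$ descends to $K_1$. Then there are a field $k_1\subseteq F\subseteq k_2$ and a unipotent group scheme $U$ over $F$ with
\[
\trdeg_{k_1}F=\dim U\,,
\]
such that $\xi_{k_2}$ factors through a representable morphism $\cB_FU\to X$.
\end{theorem}

\begin{proof}
Let $\pi$ be the common uniformizer; a subscript $0$ denotes reduction modulo $\pi$. Write $R_2=\cO_{T,\eta}$, where $T$ is integral, affine and of finite type over $R_1$. After shrinking $T$ around $\eta$, we may assume that both fibers of $T$ are regular, that $T_0$ is integral with generic point $\eta$, and that $\xi$ extends to $T\to X$. We may also assume that $T_{K_1}\to X$ factors through $\spec K_1$.

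\emph{Step 1: construction of a gerbe.}
Let $I=T\times_XT$. The factorization through $\spec K_1$ gives a section of $I\to T\times_{R_1}T$ over the generic fiber, which is a morphism of groupoids. It is a closed embedding, because $I$ is separated. Let $J\subseteq I$ be the schematic closure of its image.

Since $\cO_J$ has no $\pi$-torsion, both projections $J\to T$ are flat over $\eta$. They are also flat over $T_{K_1}$. The images of their non-flat loci are thus constructible subsets of $T_0$ that miss $\eta$. After shrinking $T$ again, both projections are flat. Then $J\times_TJ$ has no $\pi$-torsion, so composition sends it into $J$; the same holds for the unit and the inverse. So $J\rightrightarrows T$ is a flat subgroupoid of $I$.

By Artin's theorem \cite[Corollaire 10.6]{LMB}, $Y=[T/J]$ is an algebraic stack. We have a factorization
\[
T\xrightarrow{\ f\ }Y\longrightarrow X\,,
\]
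in which $f$ is faithfully flat and $Y\to X$ is representable. The stack $Y$ is flat and of finite type over $R_1$, its generic fiber is $\spec K_1$, and $Y_0$ is integral. Let $\cH\to\spec F$ be the generic gerbe of $Y_0$. Then $\xi_{k_2}$ factors through $\cH$. By flatness $\dim Y_0=0$, so $\trdeg_{k_1}F$ equals the dimension of the stabilizers of $\cH$. By Lemma~\ref{lem:gerbe}, it remains to prove that these stabilizers are unipotent.

\emph{Step 2: a faithful representation.}
Choose a smooth cover $V\to Y$ by a scheme, and a generic point $v$ of $V_0$. Then $O=\cO_{V,v}$ is a DVR with uniformizer $\pi$. Let $H$ be the automorphism group scheme of $\spec k(v)\to\cH$. Set
\[
P=T\times_Y\spec O\,,\qquad E=\cO(P)\,,\qquad\cE=f_*\cO_T\,.
\]
The space $P$ is separated, and is a localization of a space that is smooth over $T$. So it is regular, and $P_0$ is reduced and nonempty. By flat base change, $E$ is the pullback of $\cE$ to $\spec O$. Hence $E/\pi E$ is a representation of $H$, and $P_0\to\spec E/\pi E$ is equivariant. The action of $H$ on $P_0$ is free.

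The generic fiber of $P$ is $T_{K_1}\otimes_{K_1}O[1/\pi]$. It is affine, so it equals $\spec E[1/\pi]$. Apply Lemma~\ref{lem:dvr} to the ring of all functions on a connected component of $P$ that meets $P_0$. We get $d\in P_0$ over a prime $\frp\subseteq E$ such that $E_\frp$ is a DVR. The DVR $\cO_{P,d}$ dominates $E_\frp$ and has the same fraction field, so the two are equal. Therefore $P\otimes_EE_\frp\to\spec E_\frp$ has a section. This section is a closed embedding which becomes an isomorphism after inverting the nonzerodivisor $\pi$, so it is an isomorphism.

Thus the fiber of $P_0\to\spec E/\pi E$ over $\frp$ is $\spec k(\frp)$. The kernel of the representation $E/\pi E$ acts freely on this fiber over $k(\frp)$, and so it is trivial.

\emph{Step 3: the representation is unipotent.}
Choose an exhaustive flag $0=W_0\subset W_1\subset\cdots$ of the $K_1$-vector space $\cO(T_{K_1})$, with $\dim W_i=i$. We have $\cE\subseteq\cE[1/\pi]=\cO_Y\otimes_{R_1}\cO(T_{K_1})$; set $\cE_i=\cE\cap(\cO_Y\otimes_{R_1}W_i)$. The sheaves $\cE/\cE_i$ have no $\pi$-torsion. So the fibers of the $\cE_i$ at $v$ form an exhaustive filtration of $E/\pi E$ by subrepresentations, whose graded pieces are the fibers of the sheaves $\cE_i/\cE_{i-1}\subseteq\cO_Y[1/\pi]$.

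The pullback of $\cE_i/\cE_{i-1}$ to $\spec O$ is either $O[1/\pi]$, or $\pi^mO$ for some $m\in\mathbb Z$. In the first case its fiber at $v$ is zero. In the second case $\cE_i/\cE_{i-1}$, $\pi^m\cO_Y$ and their intersection have the same pullback, so the fiber is the trivial representation of dimension $1$. Since $H$ is noetherian, it acts faithfully on some step of the filtration. Hence it is unipotent.
\end{proof}

\subsection*{Stabilizers in the normal bundle}

\begin{proposition}\label{prop:normal}
Let $X$ be a regular integral stack of finite type over a field $k$, whose generic stabilizer has dimension $g$. Let $Z\subseteq X$ be a regular integral closed substack, with normal bundle $N$. Let $G$ be the stabilizer of a geometric generic point of $Z$, and $L\subseteq G$ a reductive subgroup. Then the generic stabilizer of $N$ has dimension at most $g+\dim G-\dim L$.
\end{proposition}

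\begin{proof}
The pair $Z\subseteq X$ has a model over a subring of $k$ that is finitely generated over the prime field. After localizing this ring, both models are regular and integral, hence smooth over the prime field. Passing to the models changes the generic stabilizers of $X$, $Z$ and $N$ only by extensions of scalars. So we may assume that $X$ and $Z$ are smooth over $k$.

Let $M\to\spec k[\tau]$ be the deformation to the normal bundle. It is smooth, its fiber $M_0$ at $\tau=0$ is $N$, and the complement of this fiber is $X\times\gm$. Choose a smooth cover $V\to M$ by an affine scheme, and a connected component $J$ of $V\times_MV$ with $J_0\neq\emptyset$. Let $C$ be the ring of functions $f$ on $J$ such that $\tau^mf$ is pulled back from $V\times_{k[\tau]}V$ for some $m\ge0$.

The nonempty fibers of $V\times_MV\to V\times_{k[\tau]}V$ are torsors under stabilizers, so $k(J)$ has transcendence degree $g$ over the fraction field of $C$. By Lemmas \ref{lem:dvr} and~\ref{lem:trdeg} there is a generic point $d$ of $J_0$, with image $\frp\in\spec C$, such that
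\begin{equation}\label{eq:fiber}
\trdeg_{k(\frp)}k(d)\le g\,.
\end{equation}

Let $\kappa$ be an algebraically closed extension of $k(d)$. The resulting point of $J(\kappa)$ consists of $v_1,v_2\in V(\kappa)$ and an isomorphism $\delta\colon n_1\to n_2$ between their images in $N(\kappa)$. These lie over the generic point of $N$. Taking $\kappa$ large enough, we may view $n_1$ as a vector in a representation $N_\kappa$ of $G_\kappa$. Its stabilizer $H$ is the generic stabilizer of $N$. The group $H_1=(H\cap L_\kappa)^\circ_{\mathrm{red}}$ satisfies
\[
\dim H\le\dim H_1+\dim G-\dim L\,.
\]
We claim that every $f\in C$ is constant on $\delta H_1\subseteq J_0\otimes_k\kappa$. Granting this, choose a finitely generated subalgebra $C'\subseteq C/\frp$ with fraction field $k(\frp)$. Then $\delta H_1$ lies in a geometric generic fiber of $\overline{\{d\}}\to\spec C'$, so $\dim H_1\le g$ by \eqref{eq:fiber}, and the proposition follows.

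A nonconstant function on the variety $H_1$ has a pole along some $\gamma\in H_1(\kappa(\!(z)\!))$. So it is enough to show that $f(\delta\gamma)\in\kappa[\![z]\!]$ for all such $\gamma$. We use the stack
\[
S=\bigl[\spec\bigl(\kappa[\![z]\!][a,b]/(ab-z)\bigr)\big/\gm\bigr]\,,
\]
with $a$ and $b$ of weights $1$ and $-1$, which appears in the definition of S-completeness in \cite{AHH}. It is regular, and its quasi-coherent sheaves have no higher cohomology. The open substacks $a\ne0$ and $b\ne0$ are two copies of $\spec\kappa[\![z]\!]$ that meet in $\spec\kappa(\!(z)\!)$. The complement of their union has codimension $2$.

By the Cartan decomposition, $\gamma=\alpha\lambda(z)\beta$ with $\alpha,\beta\in L(\kappa[\![z]\!])$ and $\lambda$ a cocharacter of $L_\kappa$. So the $L$-torsor on $S$ defined by $\lambda$ has trivializations on the two open substacks with transition function $\gamma$. Since $\gamma$ fixes $n_1$, this vector defines a section of the bundle associated with $N_\kappa$ on their union. The section extends to $S$ by normality. We obtain a morphism
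\[
S\longrightarrow[N_\kappa/L_\kappa]\longrightarrow N
\]
that restricts to the constant objects $n_1$ and $n_2$ on the two open substacks, glued by $\delta\gamma$.

Set $O_m=\kappa[\![z]\!][\tau]/(\tau^{m+1})$. For every $m$, this morphism extends to a morphism $S\otimes_{\kappa[\![z]\!]}O_m\to M$ over $k[\tau]$. Indeed, apply \cite[Theorem 1.5]{Ol} to the representable morphism $S\to M\times\cB\gm$. The successive obstructions lie in $H^1(S,\mathbb T)$, where $\mathbb T$ is the pullback of the tangent complex of $M\times\cB\gm$ over $k[\tau]$. By smoothness $\mathbb T$ is concentrated in degrees $-1$ and $0$, so this group vanishes.

Since $V\to M$ is smooth, the restrictions of the extension to the two open substacks lift to points of $V(O_m)$ that extend $v_1$ and $v_2$. The gluing isomorphism is then a point $j\in J(O_m[1/z])$ that lifts $\delta\gamma$, and whose image in $V\times_{k[\tau]}V$ is defined over $O_m$. Choose $m$ such that $\tau^mf$ is pulled back from $V\times_{k[\tau]}V$. Then
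\[
\tau^mf(\delta\gamma)=\tau^mf(j)\in O_m\cap\tau^mO_m[1/z]=\tau^m\kappa[\![z]\!]\,,
\]
which proves the claim.
\end{proof}

\subsection*{The proofs}

Let $X$, $\xi$, $G$ and $e$ be as in Theorem~\ref{thm:strong}. In every case $G$ is affine, and we may assume that $e$ is finite. Let $x$ be the point of $X_k$ defined by $\xi$, let $\cG\to\spec k(x)$ be its residual gerbe, and let $Z$ be its closure with the reduced structure. After shrinking $X$ around $x$, we may assume that $X$ is of finite type and $Z$ is regular. Let $N$ be the normal bundle of $Z$ in $X_k$.

By Lemma~\ref{lem:gerbe} there is a faithful vector bundle $\cV$ on $\cG$, say of rank $r$. Let $W$ be the open substack of the vector bundle $N|_\cG\oplus\cV^{\oplus r}$ on which the $r$ vectors of $\cV$ form a basis. It is an integral algebraic space of finite type over $k(x)$; call $\ell_0$ its function field. Its generic point gives a dominant object $\nu\in N(\ell_0)$, with image $\xi_0\in\cG(\ell_0)$.

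The object $\xi_0$ is versal: every object of $\cG$ over an infinite field lifts to every nonempty open subspace of $W$. This holds because a nonempty open subset of an affine space over an infinite field has a rational point.

\begin{lemma}\label{lem:versal}
We have $\ed_k\xi\le\ed_k\xi_0$. Moreover, every subgroup scheme of the \'etale $\ell_0$-group $\aut\xi_0/(\aut\xi_0)^\circ$ is normal.
\end{lemma}

\begin{proof}
If $\ell$ is finite then $\ed_k\xi=0$, so assume that it is infinite. Suppose that $\xi_0$ descends to $F\subseteq\ell_0$. Then $F$ contains $k(x)$, and on a dense open subspace of $W$ the morphism $W\to\cG$ factors through a $k(x)$-variety with function field $F$. By versality $\xi$ factors through this variety, so $\ed_k\xi\le\trdeg_kF$.

Let $\Omega$ be an algebraic closure of $k(x)$, and write $\cG_\Omega=\cB_\Omega G'$. The $G'$-torsor $Q=\spec\ell_0\times_\cG\spec\Omega$ is a localization of an affine space over $\Omega$, so it is connected. On $Q$ the component group becomes the constant group $\pi_0(G')$. A subgroup scheme therefore pulls back to $\Gamma\times Q$ for a subgroup $\Gamma\subseteq\pi_0(G')$. This pullback is stable under $G'(\Omega)$, which acts on $\pi_0(G')$ by conjugation. Hence $\Gamma$ is normal.
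\end{proof}

\begin{lemma}\label{lem:key}
There are a field $k\subseteq F\subseteq\ell_0$ and a unipotent group scheme $U$ over $F$, with $\trdeg_kF\le e+\dim U$, such that $\nu$ factors through a representable morphism $\cB_FU\to N$.
\end{lemma}

\begin{proof}
Let $\pi$ be a uniformizer of $A$, and set $A'=A[\tau]/(\tau^2-\pi)$. This is a DVR with residue field $k$; call $K'$ its fraction field. Let $I$ be the ideal of the regularly embedded substack $Z\subseteq X_{A'}$, and let $M$ be the relative spectrum of $\cO_{X_{A'}}[I/\tau]$. Then $M$ is flat over $A'$, and $M_{K'}=X_{K'}$. Modulo $\tau^2$ the stack $X_{A'}$ is $X_k\otimes_kk[\tau]/(\tau^2)$, so $I/I^2=N^\vee\oplus\cO_Z\tau$. The special fiber of $M$ is the relative spectrum of $\operatorname{Sym}(I/I^2)/(\tau-1)$, which is $N$.

By \cite[Th\'eor\`eme 6.3]{LMB}, $\nu$ lifts to a scheme $V$ that is smooth over $M$; let $u\in V$ be the image of the lifting. Since $N$ is regular, $\tau$ belongs to a regular system of parameters of $\cO_{V,u}$. Dividing by the other parameters, we get a DVR $R_2$ with uniformizer $\tau$ and residue field $k(u)\subseteq\ell_0$. It is essentially of finite type over $A'$.

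The generic point $\spec K_2$ of $\spec R_2$ maps to a proper generization of the generic point of the Cartier divisor $N\subseteq M$. This is a generic point of $M$, so $\spec K_2\to X_K$ is dominant. Hence $\spec K_2\to M$ descends to a field $K'\subseteq K_1\subseteq K_2$ with $\trdeg_{K'}K_1\le e$. The ring $R_1=R_2\cap K_1$ is a DVR with uniformizer $\tau$. By Lemma~\ref{lem:trdeg}, its residue field has transcendence degree at most $e$ over $k$. We conclude by applying Theorem~\ref{thm:descent} to $M\otimes_{A'}R_1$.
\end{proof}

\subsubsection*{The proof of Theorem~\ref{thm:strong}}
By Lemma~\ref{lem:versal} it is enough to bound $\ed_k\xi_0$. Take $F$ and $U$ as in Lemma~\ref{lem:key}. Let $\zeta\in\cG(F)$ be the image of the trivial torsor, and set $G_\zeta=\aut_F\zeta$. Then $U\subseteq G_\zeta$, and $\xi_0$ is the twist of $\zeta_{\ell_0}$ by a $U$-torsor $\theta$ over $\ell_0$.

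In case (ii), $U$ is finite of order at most $p^n$. So $\ed_k\xi_0\le\trdeg_kF+\ed_FU\le e+n$.

In the other cases, set $U'=U\cap G_\zeta^\circ$. The twist of $U/U'$ by $\theta$ is a subgroup scheme of the component group of $\aut\xi_0$. By Lemma~\ref{lem:versal}, $U/U'$ is a form of a normal $p$-subgroup of $\pi_0(G)$ (it is trivial if $p=0$). So $\theta/U'$ descends to a torsor over a field $F\subseteq F'\subseteq\ell_0$ with $\trdeg_FF'\le w(\xi)$.

The liftings of this torsor to $U$ form a gerbe over $F'$ with unipotent stabilizers, and $\theta$ is an $\ell_0$-point of it. By Lemma~\ref{lem:gerbe} this gerbe has an $F'$-point $\theta'$. Let $\zeta'$ and $U''$ be the twists of $\zeta$ and $U'$ by $\theta'$. Then $U''\subseteq G_{\zeta'}^\circ$ is unipotent, $\dim U''=\dim U$, and $\xi_0$ is the twist of $\zeta'_{\ell_0}$ by a $U''$-torsor.

The group $U''$ lies in a split unipotent subgroup of $G_{\zeta'}^\circ$. In case (a) this holds because $U''$ is trivial. In cases (b) and (c) it follows from Lemma~\ref{lem:parabolic}, since unipotent radicals of parabolic subgroups are split. In case (iii) we apply that lemma to the reductive quotient and take the inverse image. Torsors under split unipotent groups over fields are trivial, so $\xi_0\simeq\zeta'_{\ell_0}$. Thus
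\[
\ed_k\xi_0\le\trdeg_kF'\le e+w(\xi)+\dim U\,.
\]

It remains to bound $\dim U$. In case (a) it is $0$.

In case (c) we may assume that $G^\circ$ is not a torus. Then the object $\xi'$ in (c) is defined over an infinite field, because reductive groups over finite fields are quasi-split. If $U''$ were nontrivial, then $G_{\zeta'}^\circ$, and hence $(\aut\xi_0)^\circ$, would have a proper parabolic subgroup. This subgroup would extend over a dense open subspace of $W$. By versality $(\aut\xi')^\circ$ would have a proper parabolic subgroup, a contradiction. So $\dim U=0$.

In cases (iii) and (b) we use that a twist of $U$ is contained in $\aut\nu$, the generic stabilizer of $N$. In case (iii), Proposition~\ref{prop:normal} applied to a Levi subgroup gives $\dim U\le g+\dim R_u(G^\circ_{\bar\ell})$. In case (b), the same proposition gives $\dim\aut\nu\le g$, where $g$ is the dimension of the (possibly trivial) torus that bands $X_k$. Both $Z$ and $N$ are pulled back from the base of this gerbe, so the torus is contained in $\aut\nu$. It meets every unipotent subgroup trivially, and so $\dim U=0$.

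Finally, let $X$ be as in Theorem~\ref{thm:main}. We apply what has been proved to $X\otimes_kk[t]_{(t)}$, and use the inequality $\ged_{k(t)}X_{k(t)}\le\ged_kX$. \qed

\subsubsection*{The proof of Theorems \ref{thm:main} and \ref{thm:family}}
An admissible object has $w(\xi)=0$, so both statements are contained in Theorem~\ref{thm:strong}(i). \qed

\begin{thebibliography}{BMRT}

\bibitem[AHH]{AHH} J.~Alper, D.~Halpern-Leistner and J.~Heinloth, \emph{Existence of moduli spaces for algebraic stacks}, Invent. Math. \textbf{234} (2023).

\bibitem[BMRT]{BMRT} M.~Bate, B.~Martin, G.~R\"ohrle and R.~Tange, \emph{Closed orbits and uniform $S$-instability in geometric invariant theory}, Trans. Amer. Math. Soc. \textbf{365} (2013).

\bibitem[BIS]{BIS} D.~Bejleri, G.~Inchiostro and M.~Satriano, \emph{Root stack valuative criterion for good moduli spaces}, arXiv:2507.08642.

\bibitem[BF]{BF} G.~Berhuy and G.~Favi, \emph{Essential dimension: a functorial point of view (after A.~Merkurjev)}, Doc. Math. \textbf{8} (2003).

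\bibitem[Bo]{Bo} A.~Borel, \emph{Linear algebraic groups}, second ed., Springer, 1991.

\bibitem[BT]{BT} A.~Borel and J.~Tits, \emph{\'El\'ements unipotents et sous-groupes paraboliques de groupes r\'eductifs.~I}, Invent. Math. \textbf{12} (1971).

\bibitem[BV]{BV} G.~Bresciani and A.~Vistoli, \emph{The genericity theorem for the essential dimension of tame stacks}, arXiv:2111.01117.

\bibitem[BRV11]{BRV11} P.~Brosnan, Z.~Reichstein and A.~Vistoli, \emph{Essential dimension of moduli of curves and other algebraic stacks}, with an appendix by N.~Fakhruddin, J. Eur. Math. Soc. \textbf{13} (2011).

\bibitem[BRV18]{BRV18} P.~Brosnan, Z.~Reichstein and A.~Vistoli, \emph{Essential dimension in mixed characteristic}, Doc. Math. \textbf{23} (2018).

\bibitem[De]{De} M.~Demazure, \emph{Invariants sym\'etriques entiers des groupes de Weyl et torsion}, Invent. Math. \textbf{21} (1973).

\bibitem[Ha]{Ha} O.~Haution, \emph{Fixed point theorems involving numerical invariants}, Compos. Math. \textbf{155} (2019).

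\bibitem[He]{He} W.~H.~Hesselink, \emph{Uniform instability in reductive groups}, J. Reine Angew. Math. \textbf{303/304} (1978).

\bibitem[LMB]{LMB} G.~Laumon and L.~Moret-Bailly, \emph{Champs alg\'ebriques}, Springer, 2000.

\bibitem[Ol]{Ol} M.~Olsson, \emph{Deformation theory of representable morphisms of algebraic stacks}, Math. Z. \textbf{253} (2006).

\bibitem[RS]{RS} Z.~Reichstein and F.~Scavia, \emph{The behavior of essential dimension under specialization}, \'Epijournal G\'eom. Alg\'ebrique \textbf{6} (2022), Art.~21.

\bibitem[RV]{RV} Z.~Reichstein and A.~Vistoli, \emph{A genericity theorem for algebraic stacks and essential dimension of hypersurfaces}, arXiv:1103.1611.

\bibitem[Ti]{Ti} J.~Tits, \emph{Unipotent elements and parabolic subgroups of reductive groups.~II}, in: Algebraic groups Utrecht 1986, Lecture Notes in Math. \textbf{1271}, Springer, 1987.

\bibitem[TV]{TV} D.~Tossici and A.~Vistoli, \emph{On the essential dimension of infinitesimal group schemes}, Amer. J. Math. \textbf{135} (2013).

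\end{thebibliography}

\end{document}
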